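\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ls}{\lesssim}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\title{Global Solutions with Large Oscillations and Vacuum to the Full Compressible Navier--Stokes System with Temperature-Dependent Coefficients and No-Slip Walls}
\author{Claude}
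\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A viscous heat-conducting ideal gas is considered in an arbitrary smooth bounded domain of $\mathbb R^3$, with the no-slip condition and with viscosities and heat conductivity that depend on the temperature. Unique global strong solutions, converging exponentially to equilibrium, are constructed for a class of small-energy data whose density is regular near the wall. The density may vanish in the interior, and both density and temperature may have large oscillations. For hard spheres the ratio of the largest to the smallest temperature, and hence the viscosity contrast, is arbitrary. For constant coefficients the energy threshold depends on the data only through the maxima of density and temperature, the $H^1$ norm of the velocity, and a bound for the density gradient near the wall.
\end{abstract}

\section{Introduction}

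Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with smooth boundary. The density $\rho$, velocity $u$ and temperature $\te$ of an ideal polytropic gas in $\Omega$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
\rho\dot u+\na P=\div\big(a(\te)\bS(u)\big),\\
c_v\rho\dot\te+P\div u=\div\big(\ka(\te)\na\te\big)+H .
\end{cases}
\end{equation}
Here $\dot f=f_t+u\cdot\na f$, the symmetric part of $\na u$ is $\mathfrak D(u)$, and
\[
P=R\rho\te,\qquad \bS(u)=2\mu\mathfrak D(u)+\lambda\div u\,\mathbb I,\qquad H=a(\te)\bS(u):\na u .
\]
The constants satisfy $R,c_v,\mu>0$ and $2\mu+3\lambda\ge0$, and $a,\ka$ are smooth positive functions on $(0,\infty)$. For inverse power potentials, kinetic theory \cite{CC} gives $a,\ka\propto\te^\beta$, with $\beta$ between $1/2$ (hard spheres) and $1$ (Maxwell molecules). We prescribe
\begin{equation}\label{ic}
(\rho,u,\te)|_{t=0}=(\rho_0,u_0,\te_0),
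\end{equation}
and on $\partial\Omega$
\begin{equation}\label{bc}
u=0,\quad\text{and either}\quad {\rm(N)}\ \ \partial_n\te=0\quad\text{or}\quad{\rm(D)}\ \ \te=\te_*,\ \text{a positive constant}.
\end{equation}

Matsumura--Nishida \cite{MN} solved such problems globally for data close in $H^3$ to an equilibrium without vacuum, and Hoff \cite{Hoff} treated discontinuous data of small energy in the whole space. Classical solutions with large oscillations and vacuum are due to Huang--Li--Xin \cite{HLX} in the barotropic case and to Huang--Li \cite{HL} for the full system; see also \cite{WZ}. Cai--Li \cite{CL} and Li--L\"u--Wang \cite{LLW}, respectively, carried these results over to bounded domains with slip conditions. The implosions of Gu--Huang \cite{GH} show that large data may blow up.

The theory of \cite{LLW} rests on two assumptions. The slip condition supplies a Neumann problem for the effective viscous flux, and constant coefficients make the equations for $u$ and $\te$ semilinear. Under the no-slip condition, Fan--Li \cite{FL} treated barotropic flows whose density is regular and positive near the wall. For variable coefficients, Cao--Li--Zhu \cite{CLZ} studied local solutions with vacuum, Yu--Zhang \cite{YZ} obtained global ones for homogeneous Dirichlet data and $(u_0,\te_0)$ small in $H^1$, and Li--Lu--Shang \cite{LLS} did so in $\mathbb R^3$ for $\rho_0,\te_0$ comparable to large constants. Our aim is to remove both assumptions at once, while keeping vacuum and large oscillations of the density and the temperature.

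We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, $\int=\int_\Omega dx$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $q\in(3,4]$. Regularity near the wall is measured by
\[
\|g\|_{\cW}=\inf\big\{\|g_1\|_{W^{1,q}}+\|g_2/d\|_q:\ g=g_1+g_2\big\}.
\]
The data are always assumed to satisfy \eqref{bc} and
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in W^{1,q},\quad \int\rho_0=|\Omega|,\quad u_0,\te_0\in H^2,\quad \min\te_0>0,\\
\div(a(\te_0)\bS(u_0))-\na P_0=\sqrt{\rho_0}\,g_1,\\
\div(\ka(\te_0)\na\te_0)+H_0-P_0\div u_0=\sqrt{\rho_0}\,g_2,
\end{gathered}
\end{equation}
with $g_1,g_2\in L^2$. In case (N) put $\te_*=(c_v|\Omega|)^{-1}\int\rho_0(c_v\te_0+|u_0|^2/2)$. Set
\begin{gather*}
K_0=\int\rho_0|u_0|^2,\qquad C_0=K_0+\int\big((\rho_0-1)^2+\rho_0(\te_0-\te_*)^2\big),\\
N=1+\|\na u_0\|_6^2+\|g_1\|^2+\|g_2\|^2 .
\end{gather*}

\begin{definition}
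A strong solution on $[0,T]$ is a solution of \eqref{ns}--\eqref{bc} with $\rho\ge0$, $\min\te>0$ and
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];W^{1,q}),\qquad (u_t,\te_t)\in L^2(0,T;H^1),\\
(u,\te)\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}).
\end{gathered}
\end{equation}
A compact interval $J=[\te_1,\te_2]\subset(0,\infty)$ is admissible if some positive $k\in C^2(J)$ satisfies
\begin{equation}\label{adm}
k''+\tfrac12(\ka'/\ka)^2k<0\quad\text{on }J.
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Let $\hat\rho\ge1$ and let $J$ be admissible. There is $\ve>0$, depending only on $\Omega,q,\hat\rho,J$ and the constitutive laws, with the following property. If \eqref{data} holds, $\rho_0\le\hat\rho$, $\te_0(\overline\Omega)\subset J$, and
\begin{equation}\label{small}
\big(C_0^{3/5}+K_0^{1/3}\big)N+\|\rho_0-1\|_{\cW}\le\ve,
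\end{equation}
then \eqref{ns}--\eqref{bc} has a unique global strong solution. It satisfies $\rho\le2\hat\rho$ and, with $C,c>0$ depending on the same quantities as $\ve$,
\begin{equation}\label{decay}
\|\rho-1\|+\|u\|_{W^{1,6}}+\|\te-\te_*\|_{H^2}\le Ce^{-ct}\qquad(t\ge1).
\end{equation}
\end{theorem}

For constant coefficients the dependence on $N$ can be removed. This gives a no-slip counterpart of \cite[Theorem 1.1]{LLW}.

\begin{theorem}\label{th2}
Let $a\equiv1$, let $\ka$ be constant, and impose {\rm(N)}. Given $\hat\rho,\hat\te,M\ge1$, there is $\ve>0$, depending only on these numbers, $\Omega$, $q$ and the physical constants, with the following property. If \eqref{data} holds and
\begin{gather*}
\rho_0\le\hat\rho,\qquad\te_0\le\hat\te,\qquad\|\na u_0\|+\|\na\rho_0\|_{L^6(\{d<1/M\})}\le M,\\
\int\Big(\tfrac12\rho_0|u_0|^2+R(\rho_0\log\rho_0-\rho_0+1)+c_v\rho_0(\te_0-\log\te_0-1)\Big)\le\ve,
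\end{gather*}
then there is a unique global strong solution. It satisfies $\rho\le4\hat\rho$ and \eqref{decay}.
\end{theorem}

As in \cite{CL,LLW}, decay and vacuum together force the density gradient to grow.

\begin{cor}\label{cor}
In either theorem, if $\rho_0$ vanishes somewhere, then $\|\na\rho(t)\|_q\ge c\,e^{ct}$ for $t\ge1$ and some $c>0$.
\end{cor}

\begin{remark}
Let $\ka=\ka_0\te^\beta$. The function $k=\sqrt\te\cos\big(s\log(\te/\sqrt{\te_1\te_2})\big)$ solves $k''=-(\frac14+s^2)k/\te^2$, and it is positive on $J$ if $0<s\log(\te_2/\te_1)<\pi$. Hence every $J$ is admissible when $\beta^2\le1/2$, in particular for hard spheres. For $\beta^2>1/2$ it suffices that $\log(\te_2/\te_1)<2\pi/\sqrt{2\beta^2-1}$. For Maxwell molecules this allows $\te_2/\te_1\le535$. Nothing is required of $a$.
\end{remark}

\begin{remark}
Condition \eqref{small} allows large oscillations. Let $r^{1/2}\ge0$ and $\Theta\in J$ be smooth and equal to $1$ outside the unit ball, with $\int_{\mathbb R^3}(r-1)=0$ and $\Theta$ constant near $\{r=0\}$. Take $u_0=0$, and insert into the state $(1,1)$ a number $n$ of disjoint copies of $(r,\Theta)(\cdot/\ell)$, all in a fixed compact subset of $\Omega$. Then $C_0\le Cn\ell^3$ and $N\le Cn/\ell$, so \eqref{small} holds once $n^2\ell$ is small. The oscillations of $\rho_0$ and $\te_0$ are those of $r$ and $\Theta$. The scale-invariant norm $\|\na\te_0\|_3\sim n^{1/3}$ may be arbitrarily large.
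\end{remark}

\begin{remark}
Splitting $\rho_0-1$ with a cutoff at distance $s\le1$ from the wall gives
\begin{equation}\label{collar}
\|\rho_0-1\|_{\cW}\le C\|\na\rho_0\|_{L^q(\{d<s\})}+C(\hat\rho)s^{-1}\|\rho_0-1\|^{2/q}.
\end{equation}
So the last term of \eqref{small} is small for small energy whenever $\na\rho_0$ is bounded in $L^6$ on a fixed collar. No norm of $\na\rho_0$ in the interior enters the thresholds.
\end{remark}

\begin{remark}
In some respects the results are weaker than those of \cite{LLW}. Vacuum must stay off the wall, the temperature is positive and satisfies a compatibility condition, and we construct strong rather than classical solutions. For variable coefficients the smallness condition also involves $N$. The problem for general large data is not addressed.
\end{remark}

Let us describe the two main points of the proof.

The first concerns the temperature. Following Hoff \cite{Hoff}, we estimate $\dot u$ and $\dot\te$. When $\ka$ varies, the usual estimate produces $\int\ka'\dot\te\,\na\te\cdot\na\dot\te$. This term has the scaling of the dissipation and is not small for our data, and vacuum prevents a direct use of parabolic H\"older estimates. We use instead the weighted quantity $\int\rho\dot\te^2/k(\te)$. Condition \eqref{adm} says exactly that its dissipation is positive definite in $(\na\dot\te,\dot\te\na\te)$, whatever the density. The resulting differential inequality is linear (Lemma \ref{lW}).

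The second concerns the wall. As in Sun--Wang--Zhang \cite{SWZ}, we separate the part of $u$ generated by the pressure. The effective viscous flux then contains a singular integral of the density, which is of the same order as the damping in the continuity equation. Like \cite{FL}, we ask for regularity only near the wall. To propagate it, we split $\rho-1$ into the solution of an ordinary differential equation in $W^{1,q}$, with no transport term, and a remainder in $d\,L^q$. The linear part of this system is triangular and stable (Lemma \ref{lwall}).

Section 2 contains the tools. The lower-order and higher-order estimates occupy Sections 3 and 4, and the theorems are proved in Section 5.

\section{Preliminaries}

We use the local theory only for positive density. The equations for $(u,\te)$ are then uniformly parabolic and the standard iteration applies; compare \cite{Tani,CK,CLZ}.

\begin{lemma}\label{lloc}
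If \eqref{data} holds and $\min\rho_0>0$, there is a unique strong solution with $\rho>0$ on some $[0,T_0]$. The time $T_0$ is bounded below in terms of $\|\rho_0\|_{W^{1,q}}$, $\|(u_0,\te_0)\|_{H^2}$, $\min\rho_0$ and $\min\te_0$.
\end{lemma}

If $0\le\rho\le2\hat\rho$ and $\int\rho=|\Omega|$, Poincar\'e's inequality gives
\begin{equation}\label{poin}
\|g\|_6\ls\|\na g\|+\Big|\int\rho g\Big|\ls\|\na g\|+\|\sqrt\rho\,g\| .
\end{equation}
Put $\nu=2\mu+\lambda$ and $Lv=\div\bS(v)=\mu\Delta v+(\mu+\lambda)\na\div v$, and let $L^{-1}$ be the inverse with zero boundary values. We have $\bS(v):\na v\ge0$ pointwise, and $\int\bS(v):\na v\ge\mu\|\na v\|^2$ on $H^1_0$. For $1<r<\infty$, elliptic theory \cite{ADN,SWZ} gives
\begin{equation}\label{ell}
\|L^{-1}f\|_{W^{2,r}}\ls\|f\|_r,\quad\|\na L^{-1}\na g\|_r\ls\|g\|_r,\quad\|\na\varphi\|_{W^{1,r}}\ls\|\Delta\varphi\|_r,
\end{equation}
the last one if $\partial_n\varphi=0$ or $\varphi$ is constant on $\partial\Omega$. Define
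\[
\cA=\nu\div L^{-1}\na,\qquad\cT=\cA-{\rm Id}.
\]
Both operators are bounded on $W^{1,q}$. The next lemma shows that $\cT$ does not see interior roughness.

\begin{lemma}\label{lT}
If $g/d\in L^q$ and $v=L^{-1}\na g$, then
\begin{equation}\label{T1}
\|\cT g\|_{W^{1,q}}+\|v/d\|_\infty\ls\|g/d\|_q .
\end{equation}
If $g\in W^{1,q}_0$, then also
\begin{equation}\label{T2}
\|\na v\|_\infty\ls\|g/d\|_q+(1+\|g\|_\infty)\log(e+\|\na g\|_q).
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ by zero, put $g_*=|g|/d$, and let $w=\nu^{-1}\na\Delta^{-1}g$, with $\Delta^{-1}$ the Newtonian potential. Then $Lw=\na g$, $\nu\div w=g$, and $\|w\|_{W^{1,q}(O)}\ls\|g\|_q$ on a ball $O\supset\overline\Omega$. For $x\notin\overline\Omega$,
\[
|\na^2w(x)|\ls\int_\Omega\frac{d(y)}{|x-y|^4}\,g_*(y)\,dy,\qquad\text{and here }|x-y|\ge d(y).
\]
The adjoint of this integral operator is dominated by the Hardy--Littlewood maximal function. Hence $\|w\|_{W^{2,q}(O\setminus\overline\Omega)}\ls\|g_*\|_q$. By the trace theorem, the solution of $Lz=0$ in $\Omega$, $z=w$ on $\partial\Omega$, satisfies $\|z\|_{W^{2,q}}\ls\|g_*\|_q$. Now $v=w-z$ and $\cT g=-\nu\div z$, which bounds $\cT g$.

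Let $x\in\Omega$, let $x_0\in\partial\Omega$ be a nearest point, and put $s=d(x)$. Since $d(y)\le|y-x_0|$, splitting the potential at $|y-x_0|=2s$ gives
\[
|w(x)-w(x_0)|\ls s\int_\Omega\big(|x-y|^{-2}+|x_0-y|^{-2}\big)g_*(y)\,dy\ls s\|g_*\|_q,
\]
because $q>3$. As $z$ is Lipschitz and $v(x_0)=0$, \eqref{T1} follows. The classical logarithmic estimate for $\na^2\Delta^{-1}$ in $\mathbb R^3$ \cite{BKM}, applied to $w$, gives \eqref{T2}.
\end{proof}

The following fact belongs to the theory of the Cosserat spectrum \cite{Mi}.

\begin{lemma}\label{lA}
On the mean-zero functions in $W^{1,q}$, $\|e^{-t\cA}\|\le Ce^{-ct}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Since $\cA$ is bounded on this space, it suffices to solve $\cA g-\zeta g=h$ uniquely whenever $\operatorname{Re}\zeta\le0$. Put $v=L^{-1}\na g$. For $\zeta\ne0$ the equation is equivalent to $g=(\nu\div v-h)/\zeta$ and
\[
\mu\Delta v+(\mu+\lambda-\nu/\zeta)\na\div v=-\na h/\zeta,\qquad v|_{\partial\Omega}=0 .
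\]
Since $\operatorname{Re}(\mu+\lambda-\nu/\zeta)>0$, this system is coercive and strongly elliptic, so it has a unique solution in $W^{2,q}$ \cite{ADN}. For $\zeta=0$ we get the Stokes problem $\mu\Delta v=\na(g-(\mu+\lambda)h/\nu)$, $\div v=h/\nu$, $v|_{\partial\Omega}=0$. It has a unique solution in $W^{2,q}\times W^{1,q}$ with $\int g=0$ \cite[Chapter IV]{Galdi}.
\end{proof}

We now rewrite the equations. Put $\si=\rho-1$, $\vt=\te-\te_*$, $p=P-R\te_*$, $G=H-P\div u$ and $\varphi=\int_{\te_*}^\te\ka(s)\,ds$. Then
\begin{equation}\label{split}
\Delta\varphi=c_v\rho\dot\te-G,\qquad Lu=\na\pi+f,
\end{equation}
where
\[
\pi=\frac pa=B\si+\pi_0,\quad B=\frac{R\te}{a(\te)},\quad\pi_0=\frac{R\vt}{a(\te)},\quad f=\frac{\rho\dot u-(\bS(u)-\pi\mathbb I)\na a}{a}.
\]
With $b=R\te_*/a(\te_*)$ we set
\begin{equation}\label{Phi}
\Phi(t)=\|B-b\|_{W^{1,q}}+\|\pi_0\|_{W^{1,q}}+\|f\|_q .
\end{equation}

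Finally, consider a strong solution with $\rho>0$, and let $\Sigma=a\bS(u)-P\mathbb I$. Differentiate in time the weak forms of \eqref{ns}$_{2,3}$, using test functions transported by the flow. This gives
\begin{equation}\label{dd}
\begin{aligned}
\langle\rho\ddot u,v\rangle&=-\int\big(\dot\Sigma_{ij}+\Sigma_{ij}\div u-\Sigma_{il}\partial_lu^j\big)\partial_jv^i,\\
\langle c_v\rho\ddot\te,\psi\rangle&=-\int\big(\na\dot\varphi+\div u\,\na\varphi-2\mathfrak D(u)\na\varphi\big)\cdot\na\psi+\int(\dot G+G\div u)\psi,
\end{aligned}
\end{equation}
for $v\in H^1_0$, and for $\psi\in H^1$ in case (N) or $\psi\in H^1_0$ in case (D). The flow is bi-Lipschitz, and in Lagrangian coordinates $\rho\,dx$ is independent of time. Thus \eqref{class} and time mollification in these coordinates justify the choices of $v$ and $\psi$ made below.

\section{A priori estimates (I): lower-order estimates}

Fix a compact interval $I\subset(0,\infty)$ with $J$ in its interior, so close to $J$ that $k$ extends to a positive function satisfying \eqref{adm} on $I$. In this section $(\rho,u,\te)$ is a strong solution on $[0,T]$ with $\rho>0$, $\rho_0\le\hat\rho$ and $\te_0\in J$. Implicit constants, and $c,C,\omega>0$, depend only on the quantities listed in Theorem \ref{th1}.

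\begin{pro}\label{pr}
There are $\eta,\ve_0\in(0,1)$ such that, if \eqref{small} holds with $\ve\le\ve_0$ and on $[0,T]$
\begin{equation}\label{boot}
\rho\le2\hat\rho,\qquad\operatorname{dist}(\te,J)\le\eta,\qquad\|\na u\|_3\le\eta,
\end{equation}
then on $[0,T]$
\begin{equation}\label{impr}
\rho\le\tfrac32\hat\rho,\qquad\operatorname{dist}(\te,J)\le\eta/2,\qquad\|\na u\|_3\le\eta/2 .
\end{equation}
\end{pro}

\begin{proof}
Fix $\eta$ as required in Lemmas \ref{lZ} and \ref{lW}. For small $\ve_0$, Lemma \ref{lsup} gives the last two bounds, and Lemmas \ref{lPhi} and \ref{lwall} give the first.
\end{proof}

We assume \eqref{small} and \eqref{boot} up to Lemma \ref{lPhi}. Since $\operatorname{dist}(\te_*,J)\ls K_0$, we may suppose that $\te,\te_*\in I$. We may also suppose $C_0>0$, as otherwise the solution is constant. Let $D=\|\na u\|^2+\|\na\te\|^2$ and
\[
\cE=\int\Big(\tfrac12\rho|u|^2+R\te_*(\rho\log\rho-\rho+1)+c_v\rho\big(\vt-\te_*\log(\te/\te_*)\big)\Big).
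\]
By \eqref{boot}, $\cE$ is comparable to $\|\sqrt\rho u\|^2+\|\si\|^2+\|\sqrt\rho\vt\|^2$.

\begin{lemma}\label{lE}
For all sufficiently small $\omega$,
\begin{equation}\label{E}
\begin{gathered}
\sup_te^{6\omega t}\cE+\int_0^Te^{6\omega t}D\,dt\ls C_0,\\
\|p\|^2\ls\cE,\qquad\|p\|_6^2\ls C_0^{1/3}e^{-2\omega t},\qquad\|\vt\|_6^2\ls D .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Subtract $\te_*$ times the entropy balance from the energy balance. For both boundary conditions this gives
\begin{equation}\label{ent}
\cE'+\te_*\int\Big(\frac H\te+\frac{\ka|\na\te|^2}{\te^2}\Big)=0,
\end{equation}
so $\cE'+cD\le0$. In case (N), conservation of energy reads $c_v\int\rho\vt=-\frac12\int\rho|u|^2$. Since $\|\na u\|\ls1$, \eqref{poin} yields $\|\vt\|_6^2\ls D$. In case (D) this is Sobolev's inequality.

Let $\mathcal B$ be the Bogovskii operator \cite[Chapter III]{Galdi}. Thus $\div\mathcal B\si=\si$, $\|\mathcal B\si\|_{H^1_0}\ls\|\si\|$ and $\|\mathcal B\si_t\|\ls\|\rho u\|$. As in \cite{CL,LLW}, test the momentum equation with $\mathcal B\si$. Since $p=R\te_*\si+R\rho\vt$,
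\[
\tfrac12R\te_*\|\si\|^2\le\frac d{dt}\int\rho u\cdot\mathcal B\si+CD .
\]
For a small constant $c_1$, the functional $\tilde\cE=\cE-c_1\int\rho u\cdot\mathcal B\si$ is therefore comparable to $\cE$ and satisfies $\tilde\cE'+c(\tilde\cE+D)\le0$. This proves the first bound. The bounds for $p$ follow since $|p|\ls1$.
\end{proof}

With $h=1/k$, define
\begin{gather*}
W=\int\rho\big(|\dot u|^2+c_vh(\te)\dot\te^2\big),\qquad Z^2=W+\|p\|_6^2,\\
\cD=\|\na\dot u\|^2+\|\na\dot\te\|^2+\|\dot\te\na\te\|^2,\qquad\Gamma=\cD^{1/2}+Z .
\end{gather*}

\begin{lemma}\label{lZ}
If $\eta$ is small, then $\|\na u\|_6+\|\na\te\|_6+\|\Delta\varphi\|\ls Z$.
\end{lemma}

\begin{proof}
Testing the momentum equation with $u$ gives
\begin{equation}\label{H1}
\|\na u\|^2\ls\|p\|^2+\|\sqrt\rho u\|\,\|\sqrt\rho\dot u\|,
\end{equation}
so $\|\na u\|\ls Z$. By \eqref{split}, \eqref{ell} and $\|\na u\|_4^2\le\eta\|\na u\|_6$,
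\[
\|\na\te\|_6\ls\|\Delta\varphi\|\ls Z+\eta\|\na u\|_6,\qquad\|\na u\|_6\ls\|\pi\|_6+\|f\|\ls Z+\|\na\te\|_6 .
\]
The claim follows by absorption.
\end{proof}

The next lemma is the key to large temperature oscillations. Let $m(t)=\min\{1,t\}$.

\begin{lemma}\label{lW}
If $\eta$ and $\omega$ are small, then
\begin{align}
\sup_te^{\omega t}Z^2+\int_0^Te^{\omega t}\Gamma^2dt&\ls N,\label{W1}\\
\sup_t\,me^{\omega t}Z^2+\int_0^Te^{\omega t}(Z^2+m\Gamma^2)\,dt&\ls(C_0N)^{1/2}+C_0^{1/3}.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Since $\dot P=R\rho\dot\te-P\div u$, the identities \eqref{dd} take the form
\begin{equation}\label{dd2}
\begin{aligned}
\langle\rho\ddot u,v\rangle&=-\int(a\bS(\dot u)+Q_1):\na v,\\
\langle c_v\rho\ddot\te,\psi\rangle&=-\int(\na(\ka\dot\te)+Q_2)\cdot\na\psi+\int Q_3\psi,
\end{aligned}
\end{equation}
where
\begin{gather*}
|Q_1|\ls|\dot\te||\na u|+|\na u|^2+|\na u|+\rho|\dot\te|,\qquad|Q_2|\ls|\na u||\na\te|,\\
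|Q_3|+|G\dot\te|\ls(|\na u|+\rho)\big(|\na\dot u|+|\dot\te||\na u|+|\na u|^2\big).
\end{gather*}
We have $\|\dot\te\|_6\ls\Gamma$ by \eqref{poin}. Hence $\|\na u\|_3\le\eta$ and Lemma \ref{lZ} give
\begin{equation}\label{Q}
\begin{gathered}
\|Q_1\|+\|Q_2\|\ls\eta\cD^{1/2}+Z,\\
\int(|Q_3|+|G\dot\te|)|\psi|\ls(\eta\|\psi\|_6+\|\sqrt\rho\psi\|)\Gamma .
\end{gathered}
\end{equation}

Take $v=\dot u$ and $\psi=h\dot\te$. Differentiating the weight $h(\te)$ produces a cubic term, which we rewrite by \eqref{split}:
\[
\frac{c_v}2\int\rho h'\dot\te^3=-\frac12\int\ka\na\te\cdot\na(h'\dot\te^2)+\frac12\int Gh'\dot\te^2 .
\]
With $\xi=\na\dot\te$ and $\zeta=\dot\te\na\te$, we obtain
\[
\tfrac12W'+\int a\bS(\dot u):\na\dot u+\int\mathcal Q\le C(\eta\cD^{1/2}+Z)\Gamma,
\]
where
\begin{align*}
\mathcal Q&=\na(\ka\dot\te)\cdot\na(h\dot\te)+\tfrac12\ka\na\te\cdot\na(h'\dot\te^2)\\
&=\ka h|\xi|^2+(\ka'h+2\ka h')\,\xi\cdot\zeta+(\ka'h'+\tfrac12\ka h'')|\zeta|^2 .
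\end{align*}
The discriminant of this form is
\[
\ka'^2h^2+4\ka^2h'^2-2\ka^2hh''=2\ka^2k^{-3}\big(k''+\tfrac12(\ka'/\ka)^2k\big),
\]
which is negative on $I$. Thus $\mathcal Q\ge c(|\xi|^2+|\zeta|^2)$, and for small $\eta$
\begin{equation}\label{lin}
W'+c\cD\le C(W+\|p\|_6^2).
\end{equation}

Next let $V=\int\rho(u\cdot\dot u+c_v\vt\dot\te)$, so that $|V|\ls(\cE W)^{1/2}$. Taking $v=u$ and $\psi=\vt$ in \eqref{dd2}, and using \eqref{Q} and \eqref{E}, we find
\begin{equation}\label{V}
W\le C_1V'+C\Gamma D^{1/2},\qquad C_1=\max\{1,\max\nolimits_Ih\}.
\end{equation}
Add a large multiple of \eqref{V} to \eqref{lin}, and recall that $\cE'\le0$. For suitable $C_2,C_3$, the functional $\mathcal L=W-C_2V+C_3\cE$ is comparable to $W+\cE$ and satisfies
\[
\mathcal L'+c(\mathcal L+\cD)\ls D+\cE+\|p\|_6^2 .
\]
As $W(0)\ls N$, this and \eqref{E} prove \eqref{W1}.

Now multiply \eqref{V} by $e^{\omega t}$ and integrate. By \eqref{E} and \eqref{W1} we get $\int_0^Te^{\omega t}W\,dt\ls(C_0N)^{1/2}$. Multiplying \eqref{lin} by $me^{\omega t}$ and integrating then gives \eqref{W2}.
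\end{proof}

The temperature is not close to a constant, but the amount by which it leaves $J$ is as small as the velocity.

\begin{lemma}\label{lsup}
On $[0,T]$ we have $\|\na u\|_3+\|\operatorname{dist}(\te,J)\|_\infty\ls\ve^{1/8}$.
\end{lemma}

\begin{proof}
Let $y=(\te-\te_2)_+-(\te_1-\te)_+$. It vanishes at $t=0$, and also on $\partial\Omega$ in case (D). Moreover $\|\sqrt\rho y\|^2\ls C_0$, because $|y|\le|\vt|+CK_0$. Test \eqref{ns}$_2$ with $u$ and \eqref{ns}$_3$ with $y$, and use $|\int Gy|\ls\|\na u\|\|y\|_6$. For a large constant $\Lambda$, the function $U=\int\rho(\Lambda|u|^2+c_vy^2)$ satisfies
\[
U'+c\big(\|\na u\|^2+\|\na y\|^2\big)\ls C_0 .
\]
Since also $U\ls C_0$, we get $U\ls K_0+mC_0$. Because $|U'|\ls(UW)^{1/2}$, the same inequality gives
\[
\|\na u\|^2+\|y\|_6^2\ls(UW)^{1/2}+C_0 .
\]
Now use $\|\na u\|_3^2\le\|\na u\|\|\na u\|_6$, $\|y\|_\infty^2\ls\|y\|_6\|y\|_{W^{1,6}}$, and Lemmas \ref{lZ} and \ref{lW}:
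\begin{align*}
\|\na u\|_3^8+\|y\|_\infty^8&\ls(K_0+mC_0)(1+W)^3+C_0^2N^2\\
&\ls K_0N^3+C_0+C_0N^2\big((C_0N)^{1/2}+C_0^{1/3}\big)+C_0^2N^2 .
\end{align*}
By \eqref{small}, each term on the right is at most $\ve$.
\end{proof}

\begin{lemma}\label{lPhi}
The function \eqref{Phi} satisfies $\int_0^T\Phi\,dt\ls C_0^{1/20}$.
\end{lemma}

\begin{proof}
We have $\|\Delta\varphi\|_3\ls(Z\Gamma)^{1/2}+Z^2$ and
\[
\|\na\te\|_{12}\ls\|\Delta\varphi\|_{12/5}\le\|\Delta\varphi\|^{1/2}\|\Delta\varphi\|_3^{1/2}.
\]
Since $q\le4$, it follows that
\begin{equation}\label{Phi2}
\Phi\ls\|\dot u\|_6+\|\vt\|_{W^{1,6}}+\|\na u\|_6\|\na\te\|_{12}\ls\Gamma+Z^{7/4}\Gamma^{1/4}+Z^{5/2}.
\end{equation}
By \eqref{small}, the right sides of \eqref{W1} and \eqref{W2} are $\ls C_0^{-3/5}$ and $\ls C_0^{1/5}$. H\"older's inequality bounds the integrals of the last two terms of \eqref{Phi2} by $CC_0^{1/10}$ and $CC_0^{1/20}$. For the first term,
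\[
\Big(\int_0^T\Gamma\,dt\Big)^2\le\int_0^T(m+C_0)e^{\omega t}\Gamma^2dt\int_0^\infty\frac{e^{-\omega t}\,dt}{m+C_0}\ls C_0^{1/5}\log\frac e{C_0}.\qedhere
\]
\end{proof}

It remains to bound the density. The next lemma uses neither \eqref{small} nor the last two bounds of \eqref{boot}, and in it $\te_*$ may be any positive constant.

\begin{lemma}\label{lwall}
Suppose $\rho_0\le\hat\rho$, and $\rho\le2\hat\rho$ on $[0,T]$. There are $\delta_0,C>0$, depending only on $\mu,\lambda,q,\Omega,\hat\rho$ and bounds for $b$ and $1/b$, such that if
\[
\delta:=\|\rho_0-1\|_{\cW}+\int_0^T\Phi\,dt\le\delta_0,
\]
then on $[0,T]$ we have $\rho\le\frac32\hat\rho$ and $\si=\si_1+\si_2$, with $\si_2\in W^{1,q}_0$ and
\begin{equation}\label{S}
\|\si_1\|_{W^{1,q}}+\|\si_2/d\|_q\le C\delta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{split},
\begin{equation}\label{flux}
\nu\div u=B\si+F,\qquad F=\pi_0+\cT\pi+\nu\div L^{-1}f .
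\end{equation}
Thus $\nu\dot\si=-(1+\si)(B\si+F)$. Write $S_1=\|\si_1\|_{W^{1,q}}$, $S_2=\|\si_2/d\|_q$ and $S=S_1+S_2$. Choose a splitting at $t=0$ with $S(0)\le2\delta$, and define $\si_1$ by the equation
\[
\nu\partial_t\si_1=-(1+\si_1)(B\si_1+F)
\]
in the Banach algebra $W^{1,q}$. Then $\si_2=\si-\si_1$ satisfies
\begin{equation}\label{s2}
\nu\dot\si_2=-(\rho B+B\si_1+F)\si_2-\nu u\cdot\na\si_1 .
\end{equation}
At a boundary point $u=0$, so there $\si$ and $\si_1$ solve the same scalar equation with the same initial value. Hence $\si_2\in W_0^{1,q}$, and $S$ is finite and continuous by Hardy's inequality.

We work on an interval $[0,T']$ on which $S\le1$. Apply \eqref{ell} to $B\si_1+\pi_0$ and to $f$, and apply \eqref{T1} to $B\si_2$. This gives
\begin{equation}\label{F}
\|F-b\cT\si\|_{W^{1,q}}\ls\Phi,\qquad\|F\|_{W^{1,q}}+\|u/d\|_\infty\ls S+\Phi .
\end{equation}
By \eqref{s2},
\begin{align*}
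\frac d{dt}S_2^q\le{}&\int\Big|\frac{\si_2}d\Big|^q\Big(\div u-\frac q\nu(\rho B+B\si_1+F)+q\frac{|u|}d\Big)\\
&+q\|u/d\|_\infty S_1S_2^{q-1}.
\end{align*}
By \eqref{flux} and \eqref{F}, the bracket equals $-\frac b\nu(1+(q-1)\rho)+O(S+\Phi)$. So there is damping even where $\rho$ is small, and
\begin{equation}\label{S2}
S_2'+cS_2\ls\Phi+S^2 .
\end{equation}
For $\si_1$, \eqref{F} and \eqref{T1} give
\begin{equation}\label{S1}
\|\nu\partial_t\si_1+b\cA\si_1\|_{W^{1,q}}\ls S_2+\Phi+S^2 .
\end{equation}
The operator $\cA$ annihilates constants and has mean-zero range. Also $|\int\si_1|=|\int\si_2|\ls S_2$.

Let $\mathcal S=\sup_{[0,T']}S+\int_0^{T'}S\,dt$. First integrate \eqref{S2}. Then use \eqref{S1}, Duhamel's formula and Lemma \ref{lA} for the mean-zero part of $\si_1$. The result is $\mathcal S\le C(\delta+\mathcal S^2)$. For small $\delta_0$, continuity in $T'$ shows that $\si_1$ exists on all of $[0,T]$ and that $\mathcal S\ls\delta$. This proves \eqref{S}.

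Finally, along particle paths $\nu\,\frac d{dt}\log\rho=-b(\rho-1)+O(S+\Phi)$. Since $\hat\rho\ge1$, we conclude that $\rho\le\hat\rho e^{C\delta}\le\frac32\hat\rho$.
\end{proof}

\section{A priori estimates (II): higher-order estimates}

\begin{lemma}\label{lhigh}
Let a strong solution with $\rho>0$ satisfy the hypotheses of Lemma \ref{lwall}. Suppose that $\Lambda^{-1}\le\te\le\Lambda$ and
\[
\sup_t\big(\|\sqrt\rho(\dot u,\dot\te)\|+\|\na(u,\te)\|_6\big)+\int_0^T\|\na(\dot u,\dot\te)\|^2dt\le\Lambda .
\]
Then the norms in \eqref{class} are bounded in terms of $\Lambda$, $T$ and $\|\rho_0\|_{W^{1,q}}$, independently of $\min\rho_0$. The same holds for $\min\rho_0/\min\rho$.
\end{lemma}

\begin{proof}
Constants may now depend on these three quantities. As in \eqref{Phi2}, $\Phi$ is bounded in $L^2(0,T)$. By \eqref{split} and \eqref{ell}, $\|u\|_{W^{2,q}}\ls1+\Phi+\|\na\rho\|_q$. Applying \eqref{T2} to $B\si_2$ and using \eqref{S}, we also have
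\[
\|\na u\|_\infty\ls\Phi+\log(e+\|\na\rho\|_q).
\]
The continuity equation gives
\[
\frac d{dt}\|\na\rho\|_q\ls\|\na u\|_\infty\|\na\rho\|_q+\|\na^2u\|_q .
\]
Gr\"onwall's inequality for $\log(e+\|\na\rho\|_q)$ now bounds $\rho$ in $L^\infty W^{1,q}$, and hence $u$ in $L^2W^{2,q}$. The lower bound for $\rho$ follows from $\dot\rho=-\rho\div u$.

Next, $f$ and $\Delta\varphi$ are bounded in $L^\infty L^2$, and $\|\Delta\varphi\|_q\ls1+\|\dot\te\|_6+\|\na u\|_\infty$. This bounds $(u,\te)$ in $L^\infty H^2$ and $\te$ in $L^2W^{2,q}$. Finally, $(u_t,\te_t)=(\dot u,\dot\te)-u\cdot\na(u,\te)$ is bounded in $L^2H^1$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{pro}\label{pr2}
If $\min\rho_0>0$ and the hypotheses of Theorem \ref{th1} hold with $\ve=\ve_0$ small enough, then the solution of Lemma \ref{lloc} is global and satisfies \eqref{impr} and \eqref{decay}.
\end{pro}

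\begin{proof}
Inequality \eqref{H1} at $t=0$ uses only the bounds on $\rho_0$ and $\te_0$. It gives
\[
\|\na u_0\|_3^4\le\|\na u_0\|^2N\ls C_0N+(K_0N^3)^{1/2}\ls\ve_0 .
\]
Thus \eqref{boot} holds strictly at $t=0$. The quantities in \eqref{boot} are continuous in time by \eqref{class}. By Proposition \ref{pr}, \eqref{impr} therefore holds as long as the solution exists. Lemmas \ref{lZ}, \ref{lW} and \ref{lhigh} bound, on finite intervals, everything that determines $T_0$ in Lemma \ref{lloc}. So the solution is global. The decay \eqref{decay} follows from \eqref{E}, \eqref{W2}, Lemma \ref{lZ} and $|\na^2\te|\ls|\na^2\varphi|+|\na\te|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. Existence.} Let $\ve=\ve_0/2$. Keep $(u_0,\te_0)$ and replace $\rho_0$ by
\begin{equation}\label{app}
\rho_0^s=(\rho_0+s)/(1+s),\qquad 0<s<1 .
\end{equation}
This preserves the mass and the bound $\hat\rho$, and does not increase $\|\rho_0-1\|_{\cW}$. The initial pressure changes by $O(s)$ in $W^{1,q}$, while $\rho_0^s\ge s/2$. Hence $\|g_i^s\|\le(1+s)^{1/2}\|g_i\|+O(s^{1/2})$. The new values of $\te_*,C_0,K_0$ converge to the old ones.

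For small $s$, Proposition \ref{pr2} therefore gives global solutions, and by Lemma \ref{lhigh} they are bounded in \eqref{class} uniformly in $s$. By the Aubin--Lions lemma, along a subsequence $\rho^s$ converges uniformly and $(u^s,\te^s)$ converges in $C([0,T];W^{1,4})$, for every $T$. The limit solves \eqref{ns}--\eqref{bc} and satisfies \eqref{impr} and \eqref{decay}. It has the regularity \eqref{class}; the continuity of $\rho$ in $W^{1,q}$ comes from the transport equation, since $u\in L^1W^{2,q}$.

\emph{Step 2. Uniqueness.} Let $(\tilde\rho,\tilde u,\tilde\te)$ be a strong solution that agrees with ours up to some time $t_0\ge0$. By continuity it satisfies \eqref{boot} a little beyond $t_0$, and it suffices to prove agreement there. Put $r=\rho-\tilde\rho$, $v=u-\tilde u$, $\chi=\varphi-\tilde\varphi$, $j=c_v/\ka(\te)$ and $\tilde D=\partial_t+\tilde u\cdot\na$. Then
\begin{align*}
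r_t+\div(ru+\tilde\rho v)&=0,\\
\rho\dot v-\div(a\bS(v))&=\div\big((a-\tilde a)\bS(\tilde u)\big)-\na(P-\tilde P)-r\tilde D\tilde u-\rho v\cdot\na\tilde u,\\
\rho j\dot\chi-\Delta\chi&=G-\tilde G-(\rho j-\tilde\rho\tilde j)\tilde D\tilde\varphi-\rho jv\cdot\na\tilde\varphi .
\end{align*}
Here $|a-\tilde a|\ls|\chi|$, $|P-\tilde P|+|\rho j-\tilde\rho\tilde j|\ls\rho|\chi|+|r|$, and
\[
|G-\tilde G|\ls(|\na u|+|\na\tilde u|+\rho)|\na v|+|\chi||\na\tilde u|^2+(\rho|\chi|+|r|)|\na\tilde u| .
\]
Test the three equations with $r$, $v$ and $\chi$. For $\mathcal R=\int(r^2+\rho|v|^2+\rho j\chi^2)$ we obtain
\begin{equation}\label{uniq}
\begin{aligned}
\mathcal R'+c\|\na(v,\chi)\|^2\ls{}&\int(|\na u|+|\na\tilde u|)|\chi||\na v|+\int|\na\tilde u|^2\chi^2\\
&+\Psi\mathcal R^{1/2}(\|\na v\|+\|\chi\|_6)+\|\na u\|_\infty\mathcal R,
\end{aligned}
\end{equation}
where $\Psi=1+\|(\dot\te,\tilde D\tilde\te,\tilde D\tilde u,\na\tilde\rho,\na\tilde u,\na\tilde\te)\|_3$ is square integrable in time. The two integrals are $\ls\eta(\|\na v\|^2+\|\chi\|_6^2)$, and $\|\chi\|_6^2\ls\|\na\chi\|^2+\mathcal R$. If $\eta$ was fixed small enough, Gr\"onwall's inequality gives $\mathcal R=0$ and $\na v=\na\chi=0$. So the two solutions agree.
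\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume first that $\min\rho_0>0$. We show that after a short time the solution satisfies the hypotheses of Proposition \ref{pr2}. Unless stated otherwise, constants depend only on the quantities listed in the theorem.

\emph{Step 1. Short-time estimates.} These adapt the scheme of \cite{Hoff,HL}, and hold as long as $\rho\le2\hat\rho$. Put $X=\|\sqrt\rho\dot u\|$, $Y=\|\sqrt\rho\dot\te\|$, $\Xi=|\na u|+\rho\te$, and
\begin{gather*}
A_0=1+\|\na u\|^2+\|\sqrt\rho\te\|^2,\qquad A_1=A_0+X^2+\|\na\te\|^2,\\
A_2=A_1+Y^2+\|\na\dot u\|^2 .
\end{gather*}
By \eqref{poin} and \eqref{ell}, $\|\te\|_6^2+\|\Xi\|_6^2\ls A_1$. Since $|G|+H\ls\Xi^2$,
\[
\|G\|_{6/5}+\|H\|_{6/5}+\|u\Xi\|\ls A_0^{3/4}A_1^{1/4}.
\]
Testing \eqref{ns}$_3$ with $\te$ gives
\[
\tfrac{c_v}2\tfrac d{dt}\|\sqrt\rho\te\|^2+\ka\|\na\te\|^2\ls(A_0A_1)^{3/4}.
\]
The field $w=u-L^{-1}\na P=L^{-1}(\rho\dot u)$ satisfies $\|w\|_{H^2}\ls X$. Using $P_t=-\div(Pu)+\frac R{c_v}(\ka\Delta\te+G)$ and (N), we find
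\begin{align*}
\frac12\frac d{dt}\int\bS(w):\na w+X^2&=\int\rho\dot u\cdot(u\cdot\na u)-\int P_t\div w\\
&\ls X\|\na\te\|+(A_0A_1)^{3/4}.
\end{align*}
For large $\Lambda$, the function $\tilde A_0=1+\int\bS(w):\na w+\Lambda\|\sqrt\rho\te\|^2$ is comparable to $A_0$ and satisfies $\tilde A_0'+cA_1\ls\tilde A_0^3$. So there is a fixed $\tau_1\in(0,1]$ such that $A_0+\int_0^tA_1\ls1$ for $t\le\tau_1$. In particular
\[
\|\Xi\|_4^2+\int H\te\ls A_1^{3/4},\qquad\|\na\te\|_6\ls Y+A_1^{3/4}.
\]

Next use \eqref{dd} with $v=\dot u$ and $\psi=\dot\te$. Also test \eqref{ns}$_3$ with $\dot\te$, writing $\int H\dot\te=\frac d{dt}\int H\te-\int\te(\dot H+H\div u)$. This yields
\begin{gather}
\frac d{dt}X^2+c\|\na\dot u\|^2\ls Y^2+A_1^2,\label{c1}\\
\frac d{dt}\Big(\frac\ka2\|\na\te\|^2-\int H\te\Big)+c_vY^2\ls A_1\big(Y+\|\na\dot u\|+A_1\big),\label{c2}\\
\frac d{dt}Y^2+c\|\na\dot\te\|^2\ls A_1(A_2+A_1^2).\label{c3}
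\end{gather}
For \eqref{c3} we used
\[
\||\na u||\na\te|\|+\|\dot G+G\div u\|_{6/5}\ls\|\Xi\|_3\big(Y+\|\na\dot u\|+A_1\big).
\]
With $c_1$ small and $\Lambda$ large, $\tilde A_1=\Lambda+c_1X^2+\frac\ka2\|\na\te\|^2-\int H\te$ is comparable to $A_1$. By \eqref{c1} and \eqref{c2},
\begin{equation}\label{c4}
\tilde A_1'+cA_2\ls A_1\tilde A_1,\qquad\text{hence}\qquad tA_1(t)+\int_0^tsA_2(s)\,ds\ls1 .
\end{equation}

\emph{Step 2. The density on $[0,\tau]$.} Use the reference temperature $1$ in \eqref{Phi}. By interpolation, $\Phi\ls A_1^{1/8}A_2^{3/8}+A_1^{11/16}$, so \eqref{c4} gives $\int_0^\tau\Phi\,dt\ls\tau^{1/8}$. By \eqref{collar}, $\|\rho_0-1\|_{\cW}\to0$ as $\ve\to0$, uniformly over the data.

Let $\ve_0$ be the constant of Proposition \ref{pr2} for the density bound $2\hat\rho$ and $J=[1/2,2]$. Fix $\tau\le\tau_1$ small, and then take $\ve$ small. Lemma \ref{lwall} and continuity give
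\[
\rho\le\tfrac32\hat\rho,\qquad\|\rho-1\|_{\cW}\le\ve_0/2
\]
for $t\le\tau$, as long as the solution exists. Without time weights, \eqref{c4} and \eqref{c3} bound $A_1$, $Y$ and $\int\|\na(\dot u,\dot\te)\|^2dt$ in terms of the norms in \eqref{data}. By \eqref{flux} and \eqref{F}, $\int\|\div u\|_\infty dt\ls1$, so the minimum principle gives $\te\ge c\min\te_0$. Thus Lemma \ref{lhigh} applies, and the solution exists on $[0,\tau]$.

\emph{Step 3. Restart.} By \eqref{c4} there is $t_0\in(\tau/2,\tau)$ with $A_2(t_0)\ls\tau^{-2}$. At $t_0$, both $N$ and $\|\te\|_{W^{1,6}}$ are then at most $C(\tau)$. In case (N), \eqref{ent} also holds with $\te_*$ replaced by $1$, so at $t_0$
\[
\int\big(\rho|u|^2+\si^2+\rho(\te-1)^2\big)\le C(\tau)\ve .
\]
It follows that $|\te_*-1|\le C(\tau)\ve^{1/2}$ and $\|\te(t_0)-1\|^2\le C(\tau)\ve^{1/2}$. For small $\ve$, interpolation gives $\te(t_0)\in J$, and the state at $t_0$ satisfies \eqref{small} with $\ve_0$. Proposition \ref{pr2} continues the solution for all time with $\rho\le3\hat\rho$. Since $N\le C(\tau)$ at $t_0$, \eqref{W1} gives \eqref{decay} for all $t\ge1$.

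\emph{Step 4. Vacuum and uniqueness.} None of the bounds for the norms in \eqref{class} depends on $\min\rho_0$. The approximation \eqref{app} therefore gives a solution for general data, as before. In \eqref{uniq} the second integral is now absent, and the first comes only from the equation for $\chi$. Multiplying that equation by a small constant lets us absorb it, with no smallness of $\|\na u\|_3$. Uniqueness follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $u\in L^1(0,T;W^{1,\infty})$, the density vanishes along the particle path issuing from a zero of $\rho_0$. By the Gagliardo--Nirenberg inequality, $1\le\|\si\|_\infty\ls\|\si\|^s\|\na\rho\|_q^{1-s}$ for some $s\in(0,1)$. Now use \eqref{decay}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964).
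\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984).
\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, Indiana Univ. Math. J. 72 (2023).
\bibitem{CLZ} Y. Cao, Y. Li, S. Zhu, Local strong solutions to the full compressible Navier--Stokes system with temperature-dependent viscosity and heat conductivity, SIAM J. Math. Anal. 54 (2022).
\bibitem{CC} S. Chapman, T. G. Cowling, The Mathematical Theory of Non-Uniform Gases, 3rd ed., Cambridge University Press, 1970.
\bibitem{CK} Y. Cho, H. Kim, Existence results for viscous polytropic fluids with vacuum, J. Differential Equations 228 (2006).
\bibitem{FL} X. Fan, J. Li, Global classical solutions to 3D compressible Navier--Stokes system with vacuum in bounded domains under non-slip boundary conditions, arXiv:2102.07938.
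\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{GH} Y. Gu, X. Huang, Implosion for the three-dimensional full compressible Navier--Stokes equations, arXiv:2612.07259.
\bibitem{Hoff} D. Hoff, Discontinuous solutions of the Navier--Stokes equations for multidimensional flows of heat-conducting fluids, Arch. Rational Mech. Anal. 139 (1997).
\bibitem{HL} X. Huang, J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier--Stokes system with vacuum and large oscillations, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012).
\bibitem{LLW} J. Li, B. L\"u, X. Wang, Global existence of classical solutions to full compressible Navier--Stokes system with large oscillations and vacuum in 3D bounded domains, arXiv:2207.00441.
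\bibitem{LLS} Y. Li, P. Lu, Z. Shang, Global well-posedness and asymptotic behavior of large strong solutions to the 3D full compressible Navier--Stokes equations with temperature-dependent coefficients, arXiv:2508.06933.
\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983).
\bibitem{Mi} S. G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, Russian Math. Surveys 28 (1973).
\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011).
\bibitem{Tani} A. Tani, On the first initial-boundary value problem of compressible viscous fluid motion, Publ. RIMS 13 (1977).
\bibitem{WZ} H. Wen, C. Zhu, Global solutions to the three-dimensional full compressible Navier--Stokes equations with vacuum at infinity in some classes of large data, SIAM J. Math. Anal. 49 (2017).
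\bibitem{YZ} H. Yu, P. Zhang, Global strong solutions to the 3D full compressible Navier--Stokes equations with density-temperature-dependent viscosities in bounded domains, J. Differential Equations 268 (2020).
\end{thebibliography}
\end{document}
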